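# The Bohr–Pál theorem for complex-valued functions: sharp smoothness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the moduli of continuity $\omega$ for which every complex-valued $f\in\mathrm{Lip}_\omega(\mathbb T)$ can be brought into $W_2^{1/2}$ by a homeomorphism of the circle. They are exactly those with $\int_0^1\omega(t)^2t^{-2}dt<\infty$. In particular the answer is negative for $\mathrm{Lip}_{1/2}$, which settles a problem of Lebedev. We also find the sharp conditions for Besov spaces, and show that every continuous complex-valued function can be brought into $B^{1/2}_{2,\infty}$.

## 1. Introduction

Functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ are continuous and, unless stated otherwise, complex-valued. We say that $f$ *can be brought into* a space $X$ if $f\circ h\in X$ for some homeomorphism $h$ of $\mathbb T$. Write $W=W_2^{1/2}$ and $\|g\|_W^2=\sum|k||\hat g(k)|^2$.

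A modulus of continuity $\omega\not\equiv0$ is continuous, nondecreasing and subadditive, with $\omega(0)=0$. The class $\mathrm{Lip}_\omega$ consists of the $f$ with $|f(t)-f(t')|\le C\omega(|t-t'|)$. For $\omega(\delta)=\delta^\alpha$ we write $\mathrm{Lip}_\alpha$.

### Previous results

Every real-valued $f$ can be brought into $W$. This refinement of the Bohr–Pál theorem follows from Sahakian's work [9]. For complex-valued functions the best known results are due to Lebedev.

- Every $f$ can be brought into $\bigcap_{s<1/2}W_2^s$, but not always into $W$ [4].
- If $\limsup_{\delta\to0}\omega(\delta)/\sqrt\delta=\infty$, some $f\in\mathrm{Lip}_\omega$ cannot be brought into $W$ [5].
- No single homeomorphism brings the whole class $\mathrm{Lip}_{1/2}$ into $W$ [6].

Whether each individual $f\in\mathrm{Lip}_{1/2}$ can be brought into $W$ was left open in [5] and posed again in 2025 [6, §5, Problem 1].

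### New results

**Theorem 1.** *Every $f\in\mathrm{Lip}_\omega$ can be brought into $W$ if and only if*
$$\int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty,$$
*and in that case $\mathrm{Lip}_\omega\subset W$ already.*

This contains the theorem of [5], since $\int_\delta^{2\delta}\omega(t)^2t^{-2}dt\ge\omega(\delta)^2/(2\delta)$. It also gives counterexamples for $\omega(\delta)=\sqrt\delta$, and even for $\omega(\delta)\asymp\sqrt{\delta/\log(1/\delta)}$.

At the exponent $1/2$ there is an obstruction that applies to individual functions.

**Theorem 2.** *If $|f(t)-f(t')|\le K|t-t'|^{1/2}$, then for every homeomorphism $h$*
$$\sup_N\Big|\sum_{|k|\le N}k|\hat f(k)|^2\Big|\le C\big(\|f\circ h\|_W^2+K^2\big),$$
*with an absolute constant $C$. Consequently:*

1. *A function $f\in\mathrm{Lip}_{1/2}$ with $\hat f(k)=0$ for $k<0$ can be brought into $W$ only if $f\in W$. In particular, $\sum_{n\ge0}2^{-n/2}e^{i2^nt}$ cannot be brought into $W$.*
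2. *The functions that can be brought into $W$ form a meagre subset of the Banach space $\mathrm{Lip}_{1/2}$.*

Put $\omega_p(g,\delta)=\sup_{|t|\le\delta}\|g(\cdot+t)-g\|_p$, with normalized measure on $\mathbb T$. The next theorem is the form of the refined Bohr–Pál theorem that does hold for complex-valued functions.

**Theorem 3.** *For every continuous $f:\mathbb T\to\mathbb C$ there is a homeomorphism $h$ with $\omega_2(f\circ h,\delta)=o(\sqrt\delta)$. In particular,*
$$\sum_{N\le|k|<2N}|k|\,|\widehat{f\circ h}(k)|^2\to0 .$$

Now let $0<s<1$, $1\le p<\infty$, $1\le q\le\infty$ and $\tau_l=2\pi2^{-l}$. The Besov space $B^s_{p,q}$ is defined by the condition $(2^{ls}\omega_p(g,\tau_l))_{l\ge0}\in\ell^q$. We use two standard facts: $B^{1/2}_{2,2}=W$ with equivalent seminorms, and
$$B^{1/p}_{p,q}\subset B^{1/p_1}_{p_1,q}\qquad(1<p\le p_1<\infty).\tag{1}$$

**Theorem 4.** *The statement "every $f\in\mathrm{Lip}_\omega$ can be brought into $B^s_{p,q}$" holds exactly under the following conditions.*

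| | Range | Necessary and sufficient condition |
|---|---|---|
| (a) | $s>1/p$; or $s=1/p$, $q\le p$ | $(2^{ls}\omega(2^{-l}))_l\in\ell^q$ |
| (b) | $s=1/p$, $2\le p<q<\infty$ | $\sum_n\omega(1/n)^q<\infty$ |
| (c) | $s<1/p$; or $s=1/p$, $p\ge2$, $q=\infty$ | always true |
| (d) | $s=1/p$, $1<p<2$, $q>p$, $\omega(\delta)=\delta^\alpha$ | $\alpha>1/p$; or $\alpha=1/p$, $q=\infty$ |

Theorem 1 is the case $s=1/2$, $p=q=2$ of (a). In (a) and (d) the condition already gives $\mathrm{Lip}_\omega\subset B^s_{p,q}$. In (b) a change of variable does help: for $\mathrm{Lip}_\alpha$ it lowers the threshold from $\alpha>1/p$ to $\alpha>1/q$.

The table is complete for the classes $\mathrm{Lip}_\alpha$. For general $\omega$, only the range (d) is not treated. The case $s<1/p$ is known and is listed for completeness.

Finally, we answer the other two problems of [6, §5]. Write $F_\theta=F(\cdot+\theta)$.

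**Theorem 5.** (i) *For every $\theta\in\mathbb T\setminus\{0\}$ there is a real $F\in\mathrm{Lip}_{1/2}$ such that no homeomorphism brings both $F$ and $F_\theta$ into $W$.*

(ii) *If one homeomorphism brings all translates of a continuous function $F$ into $W$, then $F\in W$.*

Part (ii) was proved in [6] for $F$ of analytic type.

**Sources of ideas.** Signed area as an obstruction comes from [4, 5], and the use of conformal maps goes back to Bohr and Pál. Lemma 6 is in the spirit of the degree estimate in [3]. The lacunary sequence in §3 is Oskolkov's device [7]. Building $h$ from dyadic interpolation is in the spirit of [9]. Lemma 9 is, for Jordan arcs, a theorem of Besicovitch and Schoenberg [2]. The decomposition in Lemma 12 resembles the Hammersley–Welsh decomposition of self-avoiding walks.

## 2. Schemes of partitions

A *scheme* on a compact interval $J$ is a sequence $P_0=\{J\},P_1,P_2,\dots$ of finite partitions of $J$ into nondegenerate closed intervals. Each $P_{l+1}$ arises from $P_l$ by splitting some of its intervals, possibly none, in two at arbitrary points. A scheme is *fine* if its mesh tends to $0$. It is *full* if it is fine and every interval is split at every step.

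For $I=[u,v]$ put
$$\Delta_If=f(v)-f(u),\qquad \operatorname{osc}I=\operatorname{diam}f(I),\qquad S_p(f,P)=\Big(\sum_{I\in P}|\Delta_If|^p\Big)^{1/p}.$$

All our spaces are invariant under $t\mapsto-t$. So we may assume that homeomorphisms preserve orientation, and we lift them to $\mathbb R$. Given $h$ and $x$, let $P_l^x$ be the partition of $[h(x),h(x)+2\pi]$ by the points $h(x+k\tau_l)$. This is a full scheme, and for $g=f\circ h$,
$$\frac1{2\pi}\int_0^{2\pi}S_p(f,P_l^x)^p\,dx=2^l\|g(\cdot+\tau_l)-g\|_p^p\le2^l\omega_p(g,\tau_l)^p.\tag{2}$$
In particular,
$$\frac1{2\pi}\int_0^{2\pi}\sum_lS_2(f,P_l^x)^2\,dx\le C\|f\circ h\|_W^2.\tag{3}$$

## 3. The negative results

### A counting lemma

A curve that keeps turning left cannot retrace itself backwards. The following lemma makes this quantitative.

**Lemma 6.** *Let $|J|>1$, and let $F(t)=e^{it}+R(t)$ on $J$, where*
$$|R(t)-R(t')|\le\frac{|t-t'|+2}{100}.$$
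*Then every full scheme on $J$ contains at least $|J|/22$ intervals $I$ with $|I|>1$ and $|\Delta_IF|\ge1/100$.*

*Proof.* Call an interval of the scheme *long* if $|I|>1$, and *marked* if in addition $|\Delta_IF|\ge1/100$.

*Claim.* Let $I_0\supset\dots\supset I_m$ be long unmarked intervals, each obtained from the preceding one by removing an end piece of length at most $1$. Then $|I_0|-|I_m|<6$.

Suppose not. Write $I_0=[u,v]$ and $I_n=[u+\alpha_n,v-\beta_n]$. Let $k$ be the first index with $\max(\alpha_k,\beta_k)\ge3$. Then $\alpha_k,\beta_k<4$. Say $\alpha_k\ge3$; the other case is symmetric. Choose $j<k$ with $1\le\alpha_j<2$, and put
$$A_n=e^{iu}(e^{i\alpha_n}-1),\qquad B_n=e^{iv}(e^{-i\beta_n}-1).$$
For $n\le k$, since $I_0$ and $I_n$ are unmarked,
$$|A_n-B_n|\le|\Delta_{I_0}F|+|\Delta_{I_n}F|+2\cdot\tfrac6{100}\le0.14.$$
As $|A_n|,|B_n|\le2$, the number $D=\frac12\operatorname{Im}(\bar A_jA_k)-\frac12\operatorname{Im}(\bar B_jB_k)$ satisfies $|D|\le0.28$.

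On the other hand, direct computation gives
$$D=2\sin\tfrac{\alpha_j}2\sin\tfrac{\alpha_k}2\sin\tfrac{\alpha_k-\alpha_j}2+2\sin\tfrac{\beta_j}2\sin\tfrac{\beta_k}2\sin\tfrac{\beta_k-\beta_j}2 .$$
The second term is nonnegative, and the first is at least $2\sin^2(\frac12)\sin2>0.4$. This contradiction proves the claim.

The long intervals form a finite tree. Let $b$ be its number of leaves and $M$ the number of marked intervals. A leaf $I$ has $1<|I|\le2$, so $|\Delta_IF|\ge2\sin\frac12-0.04$ and $I$ is marked. Thus $b\le M$.

Cut the two edges below each of the $b-1$ nodes that have two long children. This divides the tree into $2b-1$ chains, and each step along a chain loses length at most $1$. A chain with $m$ marked members has at most $m+1$ runs of unmarked members, and at most $2m$ steps involving a marked member. By the claim, it loses length at most $8m+6$.

Finally, $|J|$ is the total length of the leaves plus the total loss along the chains. Hence
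$$|J|\le2b+8M+6(2b-1)\le22M.\qquad\square$$

### The counterexample

Put $w_k=\omega(2^{-k})$. Then $w_k\downarrow0$, and $2^kw_k$ is nondecreasing by subadditivity. Assume that $(2^{ks}w_k)\notin\ell^q$. Since $s<1$, this forces $2^kw_k\to\infty$.

Let $k_0=0$, and let $k_{j+1}$ be the least $k>k_j$ with
$$w_k\le w_{k_j}/101\qquad\text{and}\qquad2^kw_k\ge101\cdot2^{k_j}w_{k_j}.\tag{4}$$
Set $n_j=2^{k_j}$, $a_j=w_{k_j}$ and
$$f_\omega(t)=\sum_{j\ge0}a_je^{in_jt}.$$
If $|t-t'|\le2^{-k}$ and $k_j\le k<k_{j+1}$, then
$$|f_\omega(t)-f_\omega(t')|\le2\cdot2^{-k}n_ja_j+4a_{j+1}\le6w_k.$$
So $f_\omega\in\mathrm{Lip}_\omega$.

One of the inequalities (4) fails at $k=k_{j+1}-1$. If the first fails, then $w_k\le202a_{j+1}$ for all $k_j\le k<k_{j+1}$. If the second fails, then $2^kw_k\le101n_ja_j$ for all these $k$. In both cases
$$2^{ks}w_k\le202\cdot2^{-(k_{j+1}-k)s}\,n_{j+1}^sa_{j+1}+101\cdot2^{-(k-k_j)(1-s)}\,n_j^sa_j .$$
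Summing geometric series, we conclude that
$$(n_j^sa_j)\notin\ell^q.\tag{5}$$

**Proposition 7.** *Let $(s,p,q)$ be in the range (a), and suppose $(2^{ks}w_k)\notin\ell^q$. Then no function $f$ that agrees with $f_\omega$ on some arc can be brought into $B^s_{p,q}$.*

*Proof.* Suppose $g=f\circ h\in B^s_{p,q}$. Let $m_{jl}(x)$ be the number of $I\in P_l^x$ with
$$|I|>1/n_j\qquad\text{and}\qquad|\Delta_If|\ge a_j/100.\tag{6}$$

By uniform continuity of $h$ and $h^{-1}$, there are $l_0$ and $c>0$ such that each $P^x_{l_0}$ contains an interval of length at least $22c$ on which $f=f_\omega$. By (4), the function $F(t)=f_\omega(t/n_j)/a_j$ satisfies the hypothesis of Lemma 6. Applying the lemma to that interval, dilated by $n_j$, gives a $j_0$ such that
$$\sum_lm_{jl}(x)\ge cn_j\qquad\text{for all }x\text{ and all }j\ge j_0.$$

Let $\mu_{jl}$ be the mean of $m_{jl}(x)/n_j$ over $x$ if $2^l\ge cn_j/4$, and let $\mu_{jl}=0$ otherwise. Since $m_{jl}\le2^l$,
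$$\sum_l\mu_{jl}\ge c/2\qquad(j\ge j_0).\tag{7}$$

For a fixed $I$, summing over the $j$ that satisfy (6) gives $\sum1/n_j\le2|I|$ and $\sum a_j^p\le C|\Delta_If|^p$. Sum these bounds over $I\in P_l^x$, average in $x$, and use (2):
$$\sum_j\mu_{jl}\le4\pi,\qquad\sum_j\mu_{jl}\,n_ja_j^p\le C2^l\omega_p(g,\tau_l)^p.\tag{8}$$

Put $\xi_j=(n_j^sa_j)^p$, $\eta_l=(2^{ls}\omega_p(g,\tau_l))^p$, $\rho=q/p$ and $\beta=sp-1\ge0$. Then $\eta\in\ell^\rho$, and the second inequality in (8) reads
$$\sum_j\mu_{jl}(2^l/n_j)^\beta\xi_j\le C\eta_l.\tag{9}$$

Suppose $\rho\le1$. Since $2^l/n_j\ge c/4$ whenever $\mu_{jl}\ne0$, (9) gives $\sum_j\mu_{jl}\xi_j\le C\eta_l$. By Hölder's inequality and (8), $\sum_j\mu_{jl}\xi_j^\rho\le C\eta_l^\rho$. Summing over $l$ and using (7), we get $\xi\in\ell^\rho$.

Suppose $\rho>1$. Then $\beta>0$, and (7) and (9) give
$$\xi_j\le C\sum_{l:\,2^l\ge cn_j/4}2^{-(l-k_j)\beta}\eta_l\qquad(j\ge j_0).$$
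So $\xi\in\ell^\rho$ by Young's convolution inequality.

In both cases we contradict (5). $\square$

**Proof of Theorem 4(a) and Theorem 1.** Proposition 7 gives necessity. Conversely, $\omega_p(f,\delta)\le C\omega(\delta)$ for $f\in\mathrm{Lip}_\omega$, so the condition implies $\mathrm{Lip}_\omega\subset B^s_{p,q}$. For $W$ the condition is $\sum2^l\omega(2^{-l})^2<\infty$, which is equivalent to the integral condition. $\square$

**Necessity in Theorem 4(b).** By (1), $B^{1/p}_{p,q}\subset B^{1/q}_{q,q}$. Part (a) then gives $\sum2^l\omega(2^{-l})^q<\infty$, which is equivalent to $\sum\omega(1/n)^q<\infty$. $\square$

**Proof of Theorem 4(d).** The condition gives $\mathrm{Lip}_\alpha\subset B^{1/p}_{p,q}$. Suppose it fails. Take $\beta=1/p$ if $q<\infty$, and take $\max(\alpha,\frac12)<\beta<1/p$ if $q=\infty$.

Since $\frac12<\beta<1$, there is a von Koch arc $f:[0,\pi]\to\mathbb C$ with $|f(t)-f(t')|\asymp|t-t'|^\beta$ [1, §4]. Its even periodic extension lies in $\mathrm{Lip}_\alpha$.

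Given $h$, let $\varepsilon_l\to0$ bound the mesh of $P_l^x$ for all $x$. At most two intervals of $P_l^x$ contain a multiple of $\pi$ in their interior. Hence $S_p(f,P_l^x)^p\ge c\,\varepsilon_l^{\beta p-1}$ for large $l$. By (2), the sequence $2^{l/p}\omega_p(f\circ h,\tau_l)$ stays away from $0$ when $q<\infty$, and tends to infinity when $q=\infty$. $\square$

## 4. Proofs of Theorems 2 and 5

**Proof of Theorem 2.** Assume $f\circ h\in W$. By (3) there is a full scheme $(P_l)$ on an interval of length $2\pi$ with
$$E:=\sum_lS_2(f,P_l)^2\le C\|f\circ h\|_W^2 .$$
Fix $N$ and $\theta$, and put $\delta=2\pi/N$. Let $t^*$ be the largest point of $\theta+\delta\mathbb Z$ not exceeding $t$. Define
$$A(P)=\tfrac12\sum_{[u,v]\in P}\operatorname{Im}\big(\overline{f(u^*)}f(v^*)\big).$$
Then $A(P_0)=0$ by periodicity. Once the mesh is less than $\delta$, $A(P_l)$ equals
$$A_\theta=\tfrac12\sum_{m=0}^{N-1}\operatorname{Im}\big(\overline{f(\theta+m\delta)}f(\theta+(m+1)\delta)\big).$$

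Splitting $[u,v]$ at $w$ changes $A$ by the signed area of the triangle $f(u^*),f(w^*),f(v^*)$. This area vanishes unless $u^*<w^*<v^*$.

There are exactly $N-1$ splittings with $u^*<w^*<v^*$. Indeed, each of them increases the number of intervals with $u^*<v^*$ by one, the other splittings preserve that number, and it goes from $1$ to $N$.

Since $|f(t^*)-f(t)|\le K\sqrt\delta$, each triangle has area at most
$$\tfrac12\big(|f(w)-f(u)|^2+|f(v)-f(w)|^2\big)+4K^2\delta .$$
Hence $|A_\theta|\le E/2+8\pi K^2$. Averaging over $\theta$ gives
$$\Big|\frac N2\sum_k|\hat f(k)|^2\sin\frac{2\pi k}N\Big|\le E/2+8\pi K^2.$$

The Lipschitz condition and Parseval's identity give $\sum_{|k|\ge m}|\hat f(k)|^2\le CK^2/m$. So the expression inside the absolute value differs from $\pi Q_N(f)$, where $Q_N(f)=\sum_{|k|\le N}k|\hat f(k)|^2$, by at most
$$CN^{-2}\sum_{|k|\le N}|k|^3|\hat f(k)|^2+N\sum_{|k|>N}|\hat f(k)|^2\le CK^2 .$$
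This proves the inequality, and assertion 1 follows.

For assertion 2, let $f_0=\sum2^{-n/2}e^{i2^nt}\in\mathrm{Lip}_{1/2}$. For $\varepsilon>0$,
$$Q_N(f+\varepsilon f_0)+Q_N(f-\varepsilon f_0)-2Q_N(f)=2\varepsilon^2Q_N(f_0)\to\infty .$$
Thus the closed sets $\{f:\sup_N|Q_N(f)|\le M\}$, $M=1,2,\dots$, have empty interior. Their union contains every function that can be brought into $W$. $\square$

**Proof of Theorem 5.** (i) Take $\omega(\delta)=\sqrt\delta$ and a closed arc $U$ disjoint from $U+\theta$. Choose a real $F\in\mathrm{Lip}_{1/2}$ with $F=\operatorname{Re}f_\omega$ and $F_\theta=\operatorname{Im}f_\omega$ on $U$. Apply Proposition 7 to $F+iF_\theta$.

(ii) The function $\theta\mapsto\|F_\theta\circ h\|_W$ is finite and lower semicontinuous. As in [6], Baire's theorem shows that it is bounded on an interval. After translating $F$, we may take this interval to be $[-2\varepsilon,2\varepsilon]$ with $\varepsilon<1$. By (3) and Fubini's theorem, there is a full scheme on an interval of length $2\pi$ whose intervals satisfy
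$$\sum_I\int_{-2\varepsilon}^{2\varepsilon}|\Delta_IF_\theta|^2d\theta<\infty.$$

Let $U$ be any open arc of length $2\varepsilon$, let $\chi$ be smooth and supported in $U$, and put $G=\chi F$. By a partition of unity, it suffices to show that $G\in W$. We may assume that $F$ is not constant on $U$.

Put $D(\tau)=(\int_U|F_\tau-F|^2)^{1/2}$. Then $\liminf_{\tau\downarrow0}D(\tau)/\tau>0$, since otherwise the distributional derivative of $F$ would vanish on $U$. Hence, for small $\tau>0$,
$$\|G_\tau-G\|_2\le C(D(\tau)+\tau)\le C'D(\tau).$$

Choose a sufficiently short interval $J$ of the scheme lying in $U$ modulo $2\pi$. For $I\subset J$ we have $D(|I|)^2\le\int_{-2\varepsilon}^{2\varepsilon}|\Delta_IF_\theta|^2d\theta$. Parseval's identity now gives
$$\sum_k|\hat G(k)|^2\sum_{I\subset J}\big|e^{ik|I|}-1\big|^2<\infty .$$
By Lemma 6 with $R=0$, the inner sum is at least $c|k||J|$ whenever $|k||J|>1$. So $G\in W$. $\square$

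## 5. Proof of Theorem 3

**Lemma 8.** *Let $X=c_0$, or $X=\ell^q$ with $1\le q<\infty$. Suppose a fine scheme on $[0,2\pi]$ satisfies $(S_2(f,P_l))_l\in X$. Then there is a homeomorphism $h$ with $(2^{l/2}\omega_2(f\circ h,\tau_l))_l\in X$.*

*Proof.* Write $\sigma_l=S_2(f,P_l)$. We first make the scheme full.

Suppose $[u,v]\in P_l$ is not split in $P_{l+1}$. For large $m$, the interval $[u,w]\in P_m$ starting at $u$ has $w<v$. Add the vertex $w$ to every $P_k$ with $l<k<m$. The result is a fine scheme in which $[u,v]$ is split at step $l$.

Each affected $\sigma_k$ increases by at most $2|f(w)-f(u)|\le2\sigma_m$. So the increase has norm at most $2\sigma_m$ in $c_0$, and at most $2m^{1/q}\sigma_m$ in $\ell^q$. Since $\sigma\in X$, a suitable $m$ makes this as small as we please.

Treat the unsplit intervals in this way, level by level, with increases of summable norm. Each level is changed only finitely often. In the limit we obtain a full scheme, still with $\sigma\in X$.

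Map $k\tau_l$ to the $k$-th vertex of $P_l$, for $0\le k\le2^l$. This map is strictly increasing and has dense range, so it extends to a homeomorphism $h$.

Let $g_m$ be the piecewise linear interpolant of $g=f\circ h$ at the points $k\tau_m$. Then $g_0$ is constant and $g_m\to g$ uniformly. The difference $g_m-g_{m-1}$ is a sum of tent functions on intervals of length $\tau_{m-1}$. Their heights are $\frac12|\Delta_{I'}f-\Delta_{I''}f|$, where $I',I''$ are siblings in $P_m$. Thus
$$\|g_m-g_{m-1}\|_2\le C2^{-m/2}\sigma_m,\qquad\|(g_m-g_{m-1})'\|_2\le C2^{m/2}\sigma_m.$$
It follows that $2^{l/2}\omega_2(g,\tau_l)\le C\sum_m2^{-|l-m|/2}\sigma_m$, and this sequence lies in $X$. $\square$

**Lemma 9.** *For continuous $f:[a,b]\to\mathbb C$, the infimum of $S_2(f,P)$ over all partitions $P$ of $[a,b]$ is $0$.*

*Proof.* Let $\phi(t)$ be the infimum of $S_2(f,P)^2$ over partitions of $[a,t]$, with $\phi(a)=0$. For $t<t'$, extending or truncating a partition gives
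$$-2\operatorname{osc}[a,b]\,\operatorname{osc}[t,t']\le\phi(t')-\phi(t)\le|f(t')-f(t)|^2 .$$
So $\phi$ is continuous.

Let $T=\{t:\phi(t)=\max_{[a,t]}\phi\}$ and $E=f(T)$. Both sets are compact, and $\phi$ is nondecreasing on $T$. Hence $\phi=Y\circ f$ on $T$ for a function $Y:E\to\mathbb R$ with
$$|Y(z)-Y(z')|\le|z-z'|^2.$$
Since $Y(E)\supset[0,\phi(b)]$, it suffices to show that $Y(E)$ has measure zero.

Fix $M$. Consider the squares of a grid of side $r\le1$ that meet $E$; there are at most $C_Er^{-2}$ of them. Divide each into $M^2$ equal subsquares.

If all the subsquares of a square meet $E$, then any two points of $E$ in that square are joined by a chain in $E$ with at most $2M$ steps, each of length at most $\sqrt5\,r/M$. So $Y$ oscillates by at most $10r^2/M$ on that square.

Each remaining square contains a subsquare inside $\{z:0<\operatorname{dist}(z,E)\le2r\}$, a set whose area tends to $0$ with $r$. So there are $o(r^{-2})$ remaining squares, and $Y$ oscillates by at most $2r^2$ on each.

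Letting $r\to0$ gives $|Y(E)|\le10C_E/M$. Now let $M\to\infty$. $\square$

**Proof of Theorem 3.** By Lemma 9 there are successively refining partitions $\Pi_0=\{[0,2\pi]\},\Pi_1,\dots$ with mesh tending to $0$ and $S_2(f,\Pi_n)\to0$. Pass from $\Pi_n$ to $\Pi_{n+1}$ by inserting the new vertices one at a time, from left to right. This gives a fine scheme. Each intermediate partition $P$ satisfies
$$S_2(f,P)^2\le S_2(f,\Pi_n)^2+S_2(f,\Pi_{n+1})^2+\max_{I\in\Pi_n}(\operatorname{osc}I)^2,$$
and the right side tends to $0$. Apply Lemma 8 with $X=c_0$. $\square$

**Proof of Theorem 4(c).** For $s=1/p$, use Theorem 3 and (1). For $s<1/p$, use [4, Lemma 1], which gives an $h$ with $\omega_1(f\circ h,\delta)=O(\delta\log(1/\delta))$ for all $f\in\mathrm{Lip}_\omega$. This suffices, because $\omega_p^p\le C\omega_1$ for bounded functions. $\square$

## 6. Sufficiency in Theorem 4(b)

Call $e_l=S_2(f,P_l)^2$ the *cost* of a scheme at time $l$. Call $B=[a,b]$ a *bridge* if $f(a)\ne f(b)$ and both points lie on the boundary, in $\mathbb C$, of the convex hull of $f(B)$. The schemes in the next three lemmas need not be fine.

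**Lemma 10.** *Every bridge $B$ carries a scheme with $\sum_le_l\le C(\operatorname{osc}B)^2$.*

*Proof.* We first erase loops. Consider the closed sets $E\subset B$ that contain $a$ and $b$ and are such that $f$ takes equal values at the two ends of each gap of $E$. By Zorn's lemma and continuity there is a minimal such set. By minimality, two distinct points of $E$ have the same image only if they are the ends of a gap.

So the path that equals $f$ on $E$ and is constant on the gaps runs monotonically along a simple arc $\gamma$ from $f(a)$ to $f(b)$. Choosing one preimage in $E$ for each point of $\gamma$, we get an order-preserving injection $\lambda:\gamma\to B$. It satisfies $f\circ\lambda=\mathrm{id}$, and we let it send endpoints to endpoints.

Let $d=\operatorname{osc}B$, and let $H$ be the convex hull of $f(B)$. Draw outer normal rays to $H$ at $f(a)$ and at $f(b)$. They are disjoint, because the nearest-point projection onto $H$ sends them to different points. Follow them to the circle $|z-f(a)|=2d$, and join their ends by an arc of that circle. Together with $\gamma$, this forms a Jordan curve $\Gamma$ enclosing area at most $4\pi d^2$.

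The Riemann mapping theorem, Carathéodory's theorem and the area formula give a homeomorphism $\psi:\mathbb T\to\Gamma$ with $\|\psi\|_W^2\le4d^2$. After a Möbius change of variable and possibly a reflection, we have $\psi(0)=f(a)$ and $\psi(2\pi/3)=f(b)$, with $\psi(4\pi/3)$ on the circular arc. By (3) there is an $x$ such that the squared increments of $\psi$ along the grids $x+\tau_l\mathbb Z$, summed over a period and over all $l$, total at most $Cd^2$.

Restrict these grids to $[0,2\pi/3]$ and put the trivial partition first. This gives a scheme. The trivial partition and the grids with $l\le1$ cost $O(d^2)$.

For $l\ge2$, truncating a grid interval $[u,v]$ to $[0,v]$ does not increase its increment. Indeed, $\psi(v)\in H$, while $\psi(u)$ lies on the normal ray at $f(a)$ or on the circle. In either case $|\psi(v)-f(a)|\le|\psi(v)-\psi(u)|$. The same holds at the other endpoint.

Transporting this scheme to $B$ by $\lambda\circ\psi$ completes the proof. $\square$

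For a nonnegative sequence $\varphi=(\varphi_l)_{l\ge0}$, put $\varphi^*=\sup_{n\ge1}\frac1n\sum_{l<n}\varphi_l$.

**Lemma 11.** *Every bridge $B$ carries a random scheme such that $\sum_le_l\le C(\operatorname{osc}B)^2$ always, and*
$$\mathbb E\sum_le_l\varphi_l\le C(\operatorname{osc}B)^2\varphi^*\qquad\text{for every }\varphi\ge0.$$

*Proof.* Start with the scheme of Lemma 10, with costs $c_l$. For $k\ge0$ let $G_k=\{l:2^k-1\le l<2^{k+1}-1\}$ and $E_k=\sum_{l\in G_k}c_l$. Choose $l_k\in G_k$ with $c_{l_k}\le2^{-k}E_k$. Repeat the partition $P_{l_k}$ an extra $U_k$ times, where the $U_k$ are independent and uniform on $\{0,\dots,2^k-1\}$. The total cost at most doubles.

All partitions coming from $G_k$ now occur at times less than $2^{k+2}$. So the extra copies contribute at most $4E_k\varphi^*$ to $\sum e_l\varphi_l$. An original $P_l$ with $l\in G_k$ occurs at any given time with probability at most $2^{1-k}$; for $k\ge1$ this is due to the delay $U_{k-1}$. Its expected contribution is therefore at most $8c_l\varphi^*$. Summing gives the result. $\square$

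**Lemma 12.** *Let $r>1$. Every compact interval $J$ carries a scheme containing an at most countable family of nonoverlapping intervals $B_i$ such that*
$$\sum_le_l^r\le C_r\Big((\operatorname{osc}J)^{2r}+\sum_i|\Delta_{B_i}f|^{2r}\Big).$$

*Proof.* Let $J=[a,b]$. Choose $t_0$ with $f(t_0)$ on the boundary of the convex hull of $f(J)$, and split $J$ at $t_0$ if it is an interior point. The two parts are treated symmetrically and simultaneously, so we consider only $[t_0,b]$.

Given $t_i$, let $t_{i+1}\in[t_i,b]$ maximize $d_i=|f(t_{i+1})-f(t_i)|$. If the maximum is $0$, stop. In that case the remaining interval, if any, is never split and costs nothing, and we set all later $d_i$ equal to $0$.

By induction, $f([t_i,b])$ has supporting lines at $f(t_i)$ and at $f(t_{i+1})$. Hence $B_i=[t_i,t_{i+1}]$ is a bridge, and $\operatorname{osc}B_i\le2d_i$.

At time $i+1$, split $B_i$ off from $[t_i,b]$ (no split is needed if $t_{i+1}=b$). Start on $B_i$ the random scheme of Lemma 11, independently for different $i$. Let $X_{il}$ be its cost at time $l$, with $X_{il}=0$ for $l\le i$. The total cost at time $l$ is at most $d_l^2+\sum_iX_{il}$.

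Rosenthal's inequality [8] for independent nonnegative random variables states that
$$\mathbb E\Big(\sum_iX_{il}\Big)^r\le C_r\sum_i\mathbb EX_{il}^r+C_r\Big(\sum_i\mathbb EX_{il}\Big)^r.$$
We sum this over $l$. The first term contributes at most $C\sum d_i^{2r}$, since $\sum_lX_{il}\le Cd_i^2$.

For the second term, take $\varphi\ge0$ in $\ell^{r'}$, where $1/r+1/r'=1$. Let $\mathcal M$ be the discrete Hardy–Littlewood maximal operator, which is bounded on $\ell^{r'}$. Lemma 11 gives
$$\sum_l\varphi_l\sum_i\mathbb EX_{il}\le C\sum_id_i^2\,\mathcal M\varphi(i+1)\le C_r\Big(\sum_id_i^{2r}\Big)^{1/r}\|\varphi\|_{r'} .$$
By duality, the second term also contributes at most $C_r\sum d_i^{2r}$. So some realization of the random scheme satisfies the required bound. $\square$

**Completion of the proof.** Let $q=2r>2$, let $f\in\mathrm{Lip}_\omega$, and assume $\sum_n\omega(1/n)^q<\infty$. By (1) and Lemma 8, it suffices to construct a fine scheme on $[0,2\pi]$ with $(e_l)\in\ell^r$.

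List the points $k\tau_l\in(0,2\pi)$ without repetition, generation by generation, as $z_1,z_2,\dots$. Start with the scheme that never splits, which costs $0$ by periodicity. We modify it at times $0=T_1<T_2<\dots$, chosen below.

*Step $n$.* If $z_n$ is a vertex of $P_{T_n}$, do nothing. Otherwise let $J_n\in P_{T_n}$ contain $z_n$. Discard everything the current scheme does inside $J_n$ after time $T_n$. Split $J_n$ at $z_n$, and run the schemes of Lemma 12 on the two parts from time $T_n+1$ on. Since $z_1,\dots,z_{n-1}$ are already vertices, $|J_n|\le4\pi/n$.

Let $e^{(n)}_l$ be the combined cost of the two new schemes at time $l$. It is zero for $l\le T_n$, and identically zero if nothing was done.

The $m$-th longest of the intervals $B_i$ in these two schemes has length at most $2\pi/m$, so $\sum_i|\Delta_{B_i}f|^q<\infty$. Choose a finite subfamily $\mathcal B_n$ carrying at least half of this sum (empty if nothing was done). Then
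$$\|e^{(n)}\|_r^r\le C\Big(\omega(4\pi/n)^q+\sum_{B\in\mathcal B_n}\omega(|B|)^q\Big).\tag{10}$$
Choose $T_{n+1}>T_n$ so large that all intervals of $\mathcal B_n$ have appeared by time $T_{n+1}$, and the part of $e^{(n)}$ after time $T_{n+1}$ has $\ell^r$-norm at most $2^{-n}$.

Each level is changed only finitely often, so there is a limit scheme. It is fine, because every $z_n$ becomes a vertex. Its cost satisfies $e\le\sum_ne^{(n)}$. Since the time intervals $(T_n,T_{n+1}]$ are disjoint,
$$\|e\|_r\le1+\Big(\sum_n\|e^{(n)}\|_r^r\Big)^{1/r}.\tag{11}$$

It remains to sum (10). Fix $0<\delta\le2\pi$, and count the pairs $(n,B)$ with $B\in\mathcal B_n$ and $|B|\ge\delta$. Only $n\le4\pi/\delta$ can occur.

For fixed $n$, the left endpoints of these intervals $B$ lie in distinct cells $[k\delta,(k+1)\delta)$. All but at most two of those cells lie in the interior of $J_n$. Such a cell contains no vertex of $P_{T_n}$ but contains a vertex of $P_{T_{n+1}}$, and for a given cell this can happen for only one $n$. So the number of pairs is at most
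$$2\cdot\frac{4\pi}\delta+\frac{2\pi}\delta+1\le\frac{12\pi}\delta .$$

Thus the $m$-th longest interval among all the families $\mathcal B_n$ has length at most $12\pi/m$, and
$$\sum_n\sum_{B\in\mathcal B_n}\omega(|B|)^q\le\sum_m\omega(12\pi/m)^q<\infty .$$
By (10) and (11), $e\in\ell^r$. This completes the proof of Theorem 4. $\square$

## References

1. P. Assouad, Plongements lipschitziens dans $\mathbb R^n$, *Bull. Soc. Math. France* 111 (1983), 429–448.
2. A. S. Besicovitch and I. J. Schoenberg, On Jordan arcs and Lipschitz classes of functions defined on them, *Acta Math.* 106 (1961), 113–136.
3. J. Bourgain, H. Brezis and H.-M. Nguyen, A new estimate for the topological degree, *C. R. Math. Acad. Sci. Paris* 340 (2005), 787–791.
4. V. V. Lebedev, Change of variable and the rapidity of decrease of Fourier coefficients, *Mat. Sb.* 181 (1990), 1099–1113; corrected translation, arXiv:1508.06673.
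5. V. Lebedev, The Bohr–Pál theorem and the Sobolev space $W_2^{1/2}$, *Studia Math.* 231 (2015), 73–81; arXiv:1508.07167.
6. V. Lebedev, The Sobolev space $W_2^{1/2}$: Simultaneous improvement of functions by a homeomorphism of the circle, arXiv:2511.07840 (2025).
7. K. I. Oskolkov, Approximation properties of summable functions on sets of full measure, *Mat. Sb.* 103 (1977), 563–589.
8. H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, *Israel J. Math.* 8 (1970), 273–303.
9. A. A. Sahakian, Integral moduli of smoothness and the Fourier coefficients of the composition of functions, *Mat. Sb.* 110 (1979), 597–608.
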